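\documentclass[leqno,12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{proposition}[lemma]{PROPOSITION}
\newtheorem{corollary}[lemma]{COROLLARY}
\newtheorem{theorem}[lemma]{THEOREM}
\newtheorem{remark}[lemma]{REMARK}
\newtheorem{remarks}[lemma]{REMARKS}
\newtheorem{example}[lemma]{EXAMPLE}

\newcommand{\real}{\mathbb{R}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\vc}{{V^c}}
\newcommand{\on}{\quad\text{on }}
\newcommand{\und}{\quad\text{and}\quad}

\title{Infima of excessive functions:\\ arbitrary functions and uniform approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
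Consider a Hunt process whose excessive functions form a balayage space. Hansen and Netuka
proved that a Borel measurable nearly hyperharmonic function is the infimum of its excessive
majorants, and that these approximate it in the mean. We determine what remains true without
measurability, and we add a pointwise estimate to the approximation in the mean. Let $\Pi$ be
the set of polar points and $\hat u$ the lower semicontinuous regularization of $u$.

1. An arbitrary function $u\ge 0$ is an infimum of excessive functions if and only if it is
nearly hyperharmonic and $\Pi\cap\{\hat u<u\}$ is semipolar.

2. In this case, if $f\ge0$ is lower semicontinuous and $u\le \hat u+f$, there is an excessive
function between $u$ and $\hat u+f$, up to an error which is locally uniformly small. It follows
that the limits of decreasing sequences of excessive functions are exactly the nearly
hyperharmonic functions $u$ for which all sets $\{u\ge a\}$ are $G_\delta$-sets.

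3. Every nearly hyperharmonic function is an infimum of excessive functions if and only if $\Pi$
is semipolar. Otherwise there is, in ZFC, a universally measurable counterexample.
\end{abstract}

\section{Main results}\label{sec-main}

Throughout, $X$ is a locally compact space with countable base and $\mathfrak X$ is a Hunt
process on $X$ (see \cite{BG}) with paths $t\mapsto X_t$, shifts $\theta_t$, laws $P^x$ and
semigroup $(P_t)_{t>0}$. Functions take values in $[0,\infty]$ unless stated otherwise. We write
$\E$ for the cone of excessive functions, that is, Borel functions $w$ with $\sup_{t>0}P_tw=w$.
Our hypotheses are those of Hansen and Netuka \cite{HN}, who call such a process \emph{nice}:
\begin{itemize}
\item[(C)] Each function in $\E$ is a supremum of continuous real functions in $\E$.
\item[(S)] If $x\ne y$ and $\gamma>0$, then $w(x)\ne\gamma w(y)$ for some $w\in\E$.
\item[(T)] $\E$ contains continuous real functions $v_0,w_0>0$ such that $v_0/w_0$ vanishes at
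infinity.
\end{itemize}
We fix $v_0$ and $w_0$ once and for all. For Brownian motion on $\real^d$, $d\ge3$, one may take
$w_0=1$.

For a Borel set $A$, let $D_A:=\inf\{t\ge0\colon X_t\in A\}$ and
$T_A:=\inf\{t>0\colon X_t\in A\}$, and let $\ve_x^A(B):=P^x[D_A<\infty,\ X_{D_A}\in B]$. Let
$\U_c$ be the family of relatively compact open sets. A function $u$ is \emph{nearly
hyperharmonic}, in symbols $u\in\N$, if\footnote{The upper integral is taken on $X$, as in
\cite{HNj}. In \cite{HN} it is written on the sample space, and the two definitions are
identified.}
\begin{equation}\label{def-nearly}
\int^\ast u\,d\ve_x^\vc\le u(x)\qquad\text{whenever } x\in V\in\U_c .
\end{equation}
For any function $\vp$, let $\hat\vp$ be its largest lower semicontinuous minorant, and put
\begin{equation*}
R_\vp:=\inf\{w\in\E\colon w\ge\vp\},\qquad
M_\vp(x):=\vp(x)\vee\sup_{x\in V\in\U_c}\int^\ast\vp\,d\ve_x^\vc .
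\end{equation*}
We call a Radon measure $\mu$ \emph{admissible for $u$} if
$\mu(A)+\int_{X\setminus A}w\,d\mu<\infty$ for a suitable Borel set $A$ and a suitable $w\in\E$
with $w\ge u$. Finite measures are always admissible. Finally, let
\begin{equation*}
\Pi:=\{x\in X\colon \{x\}\text{ is polar}\}.
\end{equation*}
Polar and semipolar sets and the fine topology are recalled in Section \ref{sec-prelim}.

The main theorem of \cite{HN} says that, for \emph{Borel measurable} $u$, the property $u\in\N$
is equivalent to each of the statements (3) and (4) below. Our first result makes no assumption
on $u$ and adds the estimate (5).

\begin{theorem}\label{main}
For an arbitrary function $u\colon X\to[0,\infty]$ the following are equivalent:
\begin{itemize}
\item[\rm(1)] $u\in\N$ and the set $\Pi\cap\{\hat u<u\}$ is semipolar.
\item[\rm(2)] $u\in\N$ and $1_\Pi u$ is finely Borel measurable.
\item[\rm(3)] $u=R_u$.
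\item[\rm(4)] For every measure $\mu$ which is admissible for $u$,
\begin{equation}\label{mean}
\int^\ast u\,d\mu=\inf\Bigl\{\int w\,d\mu\colon w\in\E,\ w\ge u\Bigr\}.
\end{equation}
\item[\rm(5)] For every lower semicontinuous $f\colon X\to[0,\infty]$ with $u\le\hat u+f$ and
every $\ve>0$, there is a function $w\in\E$ such that
\begin{equation}\label{insertion}
u\le w\le\hat u+f+\ve w_0\on X.
\end{equation}
\end{itemize}
Moreover, if $\vp$ is any function such that $1_\Pi\vp$ is finely Borel measurable, then
$R_\vp=M_\vp$, and this is the smallest nearly hyperharmonic majorant of $\vp$.
\end{theorem}

\begin{remarks}{\rm
1. Infima of excessive functions are finely upper semicontinuous. By Theorem \ref{main}, they are
therefore precisely the finely upper semicontinuous functions in $\N$.

2. Statement (5) is of interest for Borel functions as well. For instance, it shows that the
excessive majorants of $u$ approximate $u$ \emph{uniformly} on every compact set on which
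$u=\hat u<\infty$. In (\ref{insertion}), $\hat u+f$ cannot be replaced by an arbitrary lower
semicontinuous majorant of $u$, and in general $w_0$ cannot be replaced by $1$; see Section
\ref{sec-examples}.
}\end{remarks}

One would like to know whether the second half of (1) can simply be omitted. Our second result
decides this for every nice process. A set is \emph{universally null} if it has outer measure
zero for every finite Borel measure without atoms. Such a set is universally measurable.

\begin{theorem}\label{dichotomy}
The following are equivalent:
\begin{itemize}
\item[\rm(a)] The set $\Pi$ is semipolar.
\item[\rm(b)] Every $u\in\N$ satisfies $u=R_u$.
\item[\rm(c)] Every universally measurable $u\in\N$ satisfies $u=R_u$.
\end{itemize}
If $\Pi$ is not semipolar, there is a universally null set $A\subset\Pi$ such that $1_A\in\N$ and
$R_{1_A}\ne1_A$.
\end{theorem}

Thus measurability is irrelevant for a process which can hit each point. On the other hand,
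universal measurability is not enough for Brownian motion on $\real^d$, $d\ge3$, for space-time
Brownian motion, or for Riesz potentials, since there $\Pi=X$. The proof uses no set-theoretic
hypothesis beyond ZFC.

Neither (3) nor (4) tells us when \emph{countably many} excessive majorants suffice. They do not
suffice for the indicator function of a countable dense set in $\real^3$. The estimate
(\ref{insertion}) yields the answer.

\begin{corollary}\label{sequences}
A function $u$ is the limit of a decreasing sequence in $\E$ if and only if $u\in\N$ and
$\{u\ge a\}$ is a $G_\delta$-set for every $a\in(0,\infty)$.
\end{corollary}

Let us describe the earlier work. For nearly Borel strongly supermedian functions, the equality
$u=R_u$ goes back to Mertens \cite{Mertens}, Feyel \cite{Feyel}, and Beznea and Boboc
\cite{BB,BBbook}, who treat more general processes. For classical potential theory see Cole and
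Ransford \cite{CR} and Alakhrass and Hansen \cite{AH}. On harmonic spaces where semipolar sets
are polar, the equivalence of (3) with ``$u\in\N$ and $\{\hat u<u\}$ is polar'' is
\cite[Lemma 3.1]{HNr}. The results closest to ours are in \cite[Section 6]{HN}. There (4) is
obtained for nearly Borel $u\in\N$, and (3) is characterized by fine Borel measurability, or by
semipolarity of $\{\hat u<u\}$, under the standing assumption that $u$ agrees with a universally
measurable function off a polar set. That assumption excludes, for example, the function
$1_A+1_{\real^d\times(0,\infty)}$ for space-time Brownian motion, if
$A\subset\real^d\times\{0\}$ is not Lebesgue measurable. Whether the characterizing conditions
are automatically satisfied is not decided there. For Brownian motion, the last assertion of
Theorem \ref{dichotomy} can also be deduced from Zindulka's universally null sets of large
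Hausdorff dimension \cite{Z}.

We use the Borel case from \cite{HN} as a tool and do not reprove it. The additional ingredients
are
\begin{itemize}
\item a local modification of a nearly hyperharmonic function which turns approximation in the
mean on a compact set into uniform approximation away from that set,
\item the fact that every set of non-polar points has a countable finely dense subset,
\item the construction, along the paths of the process, of a universally null non-polar subset
of any non-semipolar Borel set of polar points.
\end{itemize}

Section \ref{sec-prelim} collects the known results we need. For Borel functions, the estimate
(\ref{insertion}) is proved in Section \ref{sec-special} in a special case and in Section
\ref{sec-general} in general; Corollary \ref{sequences} follows there. In Section
\ref{sec-arbitrary} we pass to arbitrary functions and finish the proof of Theorem \ref{main}.
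Section \ref{sec-null} is devoted to Theorem \ref{dichotomy}, and Section \ref{sec-examples} to
two examples.

\section{Preliminaries}\label{sec-prelim}

The pair $(X,\E)$ is a balayage space \cite[II.4.9]{BH}. Functions in $\E$ are lower
semicontinuous, and $\E$ is stable under finite minima and increasing limits. The \emph{fine
topology} is the coarsest refinement of the topology of $X$ making all functions in $\E$
continuous. Its open sets generate the finely Borel sets. The facts in this section for which no
other source is given can be found in \cite[Chapter VI]{BH} and \cite[Section 2]{HN}.

For $A\subset X$ and $w\in\E$, let $R_w^A:=R_{1_Aw}$, with regularization $\hat R_w^A$. The set
$A$ is \emph{polar} if $\hat R_1^A=0$. Its \emph{base} $b(A)$ is the set of all $x$ such that
$\hat R_w^A(x)=w(x)$ for every $w\in\E$. It is a finely closed Borel set, and $A\cup b(A)$ is the
fine closure of $A$. A set is \emph{semipolar} if it is a countable union of sets with empty
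base.

Let $A$ be a Borel set. Then $P_Ag(x):=\int g\,d\ve_x^A$ defines a Borel kernel, $P_Ag=g$ on $A$,
and $\ve_x^A$ is carried by the fine closure of $A$. For $w\in\E$,
\begin{equation*}
P_Aw=R_w^A\le w\und \hat R_1^A(x)=P^x[T_A<\infty].
\end{equation*}
We have $T_A=0$ $P^x$-a.s.\ if $x\in b(A)$, and $T_A>0$ $P^x$-a.s.\ otherwise. By the strong
Markov property,
\begin{equation}\label{tower}
P_AP_B=P_B\qquad\text{for Borel sets }B\subset A.
\end{equation}

Let $V\in\U_c$. For $x\in V$, the measure $\ve_x^\vc$ charges no polar set, and $P_\vc g$ is
lower semicontinuous on $V$ for every Borel function $g$. If $K$ is compact and $\phi$ is a
bounded Borel function, then
\begin{equation}\label{continuous}
P_K\phi\text{ is continuous on }X\setminus K.
\end{equation}
Indeed, this holds for $\phi=1$ by \cite[VI.2.6]{BH}. If $0\le\phi\le1$, both terms on the right
of $P_K1=P_K\phi+P_K(1-\phi)$ are lower semicontinuous on $X\setminus K$, because
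$P_K=P_\vc P_K$ whenever $V\cap K=\emptyset$. So both are continuous there.

The convex cone $\N$ contains $\E$ and is stable under arbitrary infima, and $\hat u\in\E$ for
every $u\in\N$ (see \cite[Section 2]{HNj}). If $u\in\N$ is Borel, lower semicontinuity gives
$P_\vc u\le\hat u$ on $V$. Hence, for every function $v$,
\begin{equation}\label{between}
\hat u\le v\le u\quad\Longrightarrow\quad v\in\N\ \text{ and }\ \hat v=\hat u.
\end{equation}

The next result is our starting point. Part (a) is contained in \cite[Theorem~1.1]{HN}. Part (b)
combines that theorem with \cite[Section 2 and Theorem 3.1]{HNj}.

\begin{theorem}[Hansen and Netuka]\label{borel}
\begin{itemize}
\item[\rm(a)] If $u\in\N$ is Borel measurable, then $u=R_u$, and {\rm(\ref{mean})} holds for every
measure which is admissible for $u$.
\item[\rm(b)] If $\vp$ is Borel measurable, then $R_\vp=M_\vp$.
\end{itemize}
\end{theorem}

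By (a), $P_Au\le u$ for all Borel functions $u\in\N$ and all Borel sets $A$. We also need four
known facts on semipolar sets.

\begin{proposition}\label{semipolar}
\begin{itemize}
\item[\rm(a)] If $u=R_u$, then $\{\hat u<u\}$ is semipolar.
\item[\rm(b)] Semipolar sets are finely Borel. For every finely Borel function $\psi$, there is a
semipolar Borel set $S$ such that $1_{X\setminus S}\psi$ is Borel.
\item[\rm(c)] For every semipolar Borel set $S$, there is a finite measure $\sigma$ such that all
Borel sets $B\subset S$ with $\sigma(B)=0$ are polar.
\item[\rm(d)] If a Borel set $B$ is not semipolar, there are a compact $K\subset B$ and a
non-empty Borel set $F\subset K$ with $b(F)=F$.
\end{itemize}
\end{proposition}

For (a) and (b) see \cite[VI.5.11 and VI.5.16]{BH}. Statement (c) is \cite[Theorem 1.5]{Hs}; its
proof is corrected in \cite[Remark 6.4]{HN}. In (d), the set $B$ carries a non-zero measure which
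charges no semipolar set \cite[VI.8.9]{BH}, so it contains a compact $K$ which is not semipolar.
One takes for $F$ the essential base of $K$ \cite[Section VI.6]{BH}, which satisfies
$b(F)=F\subset K$ and differs from $K$ by a semipolar set.

\begin{lemma}\label{Pi-Borel}
The set $\Pi$ is a Borel set.
\end{lemma}

\begin{proof}
Let $D$ be countable and dense in $X$. For $y\in D$, put $g_y(x):=R_1^{\{x\}}(y)$. If $w\in\E$,
$w(x)\ge1$ and $\gamma>1$, then $\gamma w>1$ near $x$, and so $g_y\le\gamma w(y)$ near $x$. Thus
$g_y$ is upper semicontinuous. For $x\notin D$, the lower semicontinuous function
$\hat R_1^{\{x\}}$ has the value $g_y(x)$ at $y\in D$. Therefore $\Pi\setminus D$ is the Borel
set $\bigcap_{y\in D}\{g_y=0\}\setminus D$.
\end{proof}

\section{A special case}\label{sec-special}

In this section $u$ denotes a Borel function in $\N$. We prove (\ref{insertion}) for functions
$f$ which vanish on a closed set and are infinite elsewhere.

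\begin{proposition}\label{closed}
Let $F$ be a closed set such that $u=\hat u$ on $F$, and let $\ve>0$. Then there is $w\in\E$ with
$w\ge u$ on $X$ and $w\le\hat u+\ve w_0$ on $F$.
\end{proposition}

We shall raise $u$ successively on compact subsets of $X\setminus F$. The first lemma shows how
to do this without leaving $\N$.

\begin{lemma}\label{pasting}
Let $K$ be compact and let $\phi\ge0$ be a bounded Borel function such that $u+\phi\in\N$. Then
$u':=u+(\phi\wedge P_K\phi)\in\N$.
\end{lemma}

\begin{proof}
Let $h:=P_K\phi$, $V\in\U_c$ and $g:=P_\vc u'$. Since $u'\le u+\phi\in\N$, we have $g\le u+\phi$
on $X$. In particular, $g\le u+h$ on $K$, where $h=\phi$. On $\vc$ we have $g=u'\le u+h$. So
$g\le u+h$ on the closed set $A:=K\cup\vc$, which carries all measures $\ve_x^A$. By
(\ref{tower}),
\begin{equation*}
g=P_Ag\le P_Au+P_Ah\le u+h .
\end{equation*}
Hence $g\le(u+\phi)\wedge(u+h)=u'$.
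\end{proof}

\begin{lemma}\label{step}
Let $F$ be closed, $V\in\U_c$ with $\ov V\cap F=\emptyset$, $n\in\nat$ and $\delta>0$. There is a
Borel function $u'\in\N$ such that $u'\ge u$,
\begin{equation*}
\widehat{u'}\ge u\wedge n\on V\und u'\le u+\delta w_0\on F.
\end{equation*}
\end{lemma}

\begin{proof}
Let $K:=\ov V$, let $D$ be a countable dense subset of $X\setminus K$, and let
$\mu:=\sum_{y\in D}a_y\ve_y^K$, where $a_y>0$ and $\sum a_y\le1$. The finite measure
$\nu:=(1+u)^{-1}\mu$ satisfies $\int u\,d\nu<\infty$. By Theorem \ref{borel}(a), there is a
decreasing sequence $(s_m)$ in $\E$ such that $s_m\ge u$ and $\int s_m\,d\nu\to\int u\,d\nu$.
Define
\begin{equation*}
\phi_m:=(s_m-u)\wedge n\on\{u<\infty\},\qquad \phi_m:=0\on\{u=\infty\}.
\end{equation*}
Then $u+\phi_m=s_m\wedge(u+n)\in\N$, and $(\phi_m)$ decreases to a function $\phi$ which vanishes
$\mu$-almost everywhere. So $P_K\phi=0$ on $D$, and hence on $X\setminus K$, by
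(\ref{continuous}). By (\ref{continuous}) and Dini's theorem, $P_K\phi_m\to0$ uniformly on
compact subsets of $X\setminus K$.

Choose $c>0$ with $cv_0\ge n$ on $K$. Then $P_K\phi_m\le cv_0$ for all $m$. By (T), the set
$L:=\{cv_0\ge\delta w_0\}$ is compact. We fix $m$ so large that $P_K\phi_m\le\delta w_0$ on
$F\cap L$. This inequality then holds on all of $F$.

By Lemma \ref{pasting}, $u':=u+(\phi_m\wedge P_K\phi_m)\in\N$. Clearly $u'\ge u$, and
$u'\le u+\delta w_0$ on $F$. On the open set $V$ we have $u'=u+\phi_m\ge s_m\wedge n$. As
$s_m\wedge n$ is lower semicontinuous, $\widehat{u'}\ge s_m\wedge n\ge u\wedge n$ on $V$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{closed}]
Choose $V_n\in\U_c$ with $\ov V_n\cap F=\emptyset$ and $V_n\uparrow X\setminus F$. Starting from
$u_0:=u$, Lemma \ref{step} yields Borel functions $u_n\in\N$ such that $u_n\ge u_{n-1}$,
\begin{equation*}
\hat u_n\ge u_{n-1}\wedge n\ge u\wedge n\on V_n\und u_n\le u_{n-1}+2^{-n}\ve w_0\on F.
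\end{equation*}
The increasing limit $w:=\sup_n\hat u_n$ is excessive, and $w\ge u$ on $X\setminus F$. On $F$ we
have $u=\hat u\le w\le u+\ve w_0$.
\end{proof}

\begin{remark}{\rm
For a polar set $E$ and $u=1_E$, estimates of this kind underlie Deny's theorem \cite{Deny} that
a polar $G_\delta$-set is the set of infinities of a potential. Exhausting the complement of a
closed set is a familiar device in that context; see \cite{HNe}.
}\end{remark}

\section{The general case}\label{sec-general}

We now allow an arbitrary lower semicontinuous function $f$, keeping $u$ Borel measurable.

\begin{theorem}\label{borel-insertion}
Let $u\in\N$ be Borel measurable, let $f\ge0$ be lower semicontinuous with $u\le\hat u+f$, and
let $\ve>0$. Then there is $w\in\E$ such that $u\le w\le\hat u+f+\ve w_0$.
\end{theorem}

\begin{proof}
Put $p:=\ve w_0/2$. For $k\in\nat$, the set $F_k:=\{f\le kp\}$ is closed. Let $u_k:=\hat u$ on
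$F_k$ and $u_k:=u$ elsewhere. By (\ref{between}), $u_k\in\N$ and $\hat u_k=\hat u$. Proposition
\ref{closed} provides $s_k\in\E$ such that $s_k\ge u_k$ on $X$ and $s_k\le\hat u+p$ on $F_k$. We
define
\begin{equation*}
w:=\inf_{k\in\nat}\,(s_k+kp).
\end{equation*}
For each $n\in\nat$, the function $w\wedge np=np\wedge\min_{k\le n}(s_k+kp)$ is excessive. Since
$p>0$, these functions increase to $w$. So $w\in\E$.

On $F_k$ we have $s_k+kp\ge\hat u+f\ge u$, and outside $F_k$ we have $s_k\ge u$. Thus $w\ge u$.
Finally, suppose that $f(x)<\infty$, and let $k$ be the smallest natural number with $x\in F_k$.
Then $kp(x)\le f(x)+p(x)$, and
\begin{equation*}
w(x)\le s_k(x)+kp(x)\le\hat u(x)+f(x)+2p(x).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{sequences}]
If $s_n\in\E$ and $s_n\downarrow u$, then $u\in\N$, and
$\{u\ge a\}=\bigcap_{n,k}\{s_n>a-1/k\}$ is a $G_\delta$-set.

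Conversely, assume that $u\in\N$ and that all sets $\{u\ge a\}$ are $G_\delta$-sets. Then $u$ is
Borel. For rational numbers $\alpha<\beta$, write the $F_\sigma$-set
$\{\hat u>\alpha\}\cap\{u<\beta\}$ as a countable union of closed sets $F$. For each of these,
the function $f$ which equals $\beta-\alpha$ on $F$ and $\infty$ elsewhere is lower
semicontinuous, and $u\le\hat u+f$. So, for every $k\in\nat$, Theorem \ref{borel-insertion} gives
a majorant $w\in\E$ of $u$ such that
\begin{equation*}
w\le\hat u+(\beta-\alpha)+w_0/k\on F.
\end{equation*}
Together with the constant $\infty$, we obtain countably many majorants. If $u(x)<\infty$, we may
let $\alpha\uparrow\hat u(x)$, $\beta\downarrow u(x)$ and $k\to\infty$, each time using a set $F$
which contains $x$. Hence the infimum of these majorants is $u$. Their successive minima form the
required sequence.
\end{proof}

\section{Removing the measurability assumption}\label{sec-arbitrary}

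The following result explains why the values of a function at non-polar points never cause
difficulties.

\begin{proposition}\label{separable}
Every subset $A$ of $X\setminus\Pi$ contains a countable set which is finely dense in $A$.
\end{proposition}

\begin{proof}
Let $m$ be a probability measure charging each point of a countable dense subset of $X$, and let
$P:=\int P^x\,dm(x)$, completed. For a Borel set $B$ and rationals $0\le r<s$, consider the event
\begin{equation*}
\Omega_{r,s}(B):=[X_t\in B\text{ for some }t\in(r,s)]=[T_B\circ\theta_r<s-r].
\end{equation*}
Taking a union of maximizing sequences, we find a countable set $C\subset A$ which maximizes each
of the countably many numbers $P(\Omega_{r,s}(C))$ among all countable subsets of $A$. Comparison
with $C\cup\{y\}$ shows that, for every $y\in A$ and all $r,s$,
\begin{equation}\label{maximal}
\Omega_{r,s}(\{y\})\subset\Omega_{r,s}(C)\qquad P\text{-a.s.}
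\end{equation}
The set $C\cup(A\setminus b(C))$ is finely dense in $A$. So it suffices to prove that
$A\setminus b(C)$ is countable.

For rational $s>0$, let $L_s:=\sup\{t\in(0,s)\colon X_t\in C\}$, where $\sup\emptyset:=0$. Since
$[L_s>r]=\Omega_{r,s}(C)$, both $L_s$ and $X_{L_s}$ are random variables. We show that each
$y\in A\setminus b(C)$ is an atom of the distribution of some $X_{L_s}$. This will finish the
proof, as there are only countably many such atoms.

The function $x\mapsto P^x[T_{\{y\}}<\infty]$ is lower semicontinuous and does not vanish
identically, because $y\notin\Pi$. Hence there is $q>0$ such that the stopping time
$\tau:=q+T_{\{y\}}\circ\theta_q$ is finite with positive $P$-probability. On $[\tau<\infty]$ we
have $X_\tau=y$, by right continuity. Since $y\notin b(C)$, the strong Markov property yields
$T_C\circ\theta_\tau>0$ almost surely on this event.

For almost every path in $[\tau<\infty]$, we may therefore choose a rational $s$ with
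$\tau<s<\tau+T_C\circ\theta_\tau$. The path avoids $C$ during $(\tau,s)$, so $L_s\le\tau$. For
every rational $r\in[0,\tau)$, the path belongs to $\Omega_{r,s}(\{y\})$, so $L_s>r$ by
(\ref{maximal}). Thus $L_s=\tau$ and $X_{L_s}=y$. Consequently, $P[X_{L_s}=y]>0$ for some
rational $s$.
\end{proof}

\begin{lemma}\label{envelope}
Every finely Borel function $\psi$ has a Borel majorant $\psi^\ast$ such that
\begin{equation*}
\int\psi^\ast\,d\ve_x^\vc=\int^\ast\psi\,d\ve_x^\vc\qquad\text{whenever }x\in V\in\U_c.
\end{equation*}
\end{lemma}

\begin{proof}
Choose $S$ and $\sigma$ according to Proposition \ref{semipolar}(b),(c). The Borel majorants $g$
of $\psi$ are stable under countable infima, so one of them, say $g_0$, minimizes
$\int\arctan g\,d\sigma$. Define $\psi^\ast:=g_0$ on $S$ and $\psi^\ast:=\psi$ on
$X\setminus S$. This is a Borel majorant of $\psi$.

Let $g\ge\psi$ be Borel. Comparing $g_0$ with $g\wedge g_0$, we see that
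$\{g<\psi^\ast\}=S\cap\{g<g_0\}$ is a $\sigma$-null set, hence polar. Therefore
$\int\psi^\ast\,d\ve_x^\vc\le\int g\,d\ve_x^\vc$ for $x\in V\in\U_c$. It remains to take the
infimum over $g$.
\end{proof}

We can now prove the last assertion of Theorem \ref{main}.

\begin{proposition}\label{formula}
If $1_\Pi\vp$ is finely Borel measurable, then $R_\vp=M_\vp$, and $R_\vp$ is the smallest
majorant of $\vp$ in $\N$.
\end{proposition}

\begin{proof}
By (\ref{def-nearly}), $M_\vp\le u$ for every $u\in\N$ with $u\ge\vp$, in particular for
$u=R_\vp$. So we only have to show that $R_\vp\le M_\vp$.

For each rational $a>0$, Proposition \ref{separable} gives a countable finely dense subset $C_a$
of $\{\vp>a\}\setminus\Pi$. Let $C:=\bigcup_aC_a$ and $\psi:=1_\Pi\vp+1_C\vp$. Then $\psi$ is
finely Borel and $\psi\le\vp$. If $w\in\E$ and $w\ge\psi$, then $w\ge a$ on $C_a$, and hence on
$\{\vp>a\}\setminus\Pi$, by fine continuity. So $w\ge\vp$. This proves $R_\vp=R_\psi$.

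Let $\psi^\ast$ be as in Lemma \ref{envelope}, and fix $x\in X$. As in the proof of
\cite[Theorem~6.2]{HN}, we adjust the value at this one point: let $g:=\psi^\ast$ on
$X\setminus\{x\}$ and $g(x):=\psi(x)$. Then $g$ is Borel, $\psi\le g\le\psi^\ast$, and
$M_g(x)=M_\psi(x)$. By Theorem \ref{borel}(b),
\begin{equation*}
R_\vp(x)=R_\psi(x)\le R_g(x)=M_g(x)=M_\psi(x)\le M_\vp(x).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1)\,$\Rightarrow$\,(2). By Lemma \ref{Pi-Borel}, $1_\Pi\hat u$ is Borel. It differs from
$1_\Pi u$ only on a semipolar set, and all subsets of that set are finely Borel.

(2)\,$\Rightarrow$\,(3). By Proposition \ref{formula}, $R_u=M_u=u$.

(3)\,$\Rightarrow$\,(1). This follows from Proposition \ref{semipolar}(a) and the stability of
$\N$ under infima.

(3)\,$\Rightarrow$\,(4),\,(5). By Choquet's topological lemma \cite[I.1.8]{BH}, there are
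countably many excessive majorants of $u$ whose infimum $u_1$ satisfies $\hat u_1=\hat u$. The
function $u_1$ is Borel and belongs to $\N$. By (\ref{between}),
\begin{equation}\label{cut}
u_1\wedge g\in\N\und\widehat{u_1\wedge g}=\hat u\qquad\text{for every Borel function }g\ge u.
\end{equation}
To obtain (5), apply Theorem \ref{borel-insertion} to the majorant $u_1\wedge(\hat u+f)$ of $u$.

To obtain (4), suppose that $\mu(A)+\int_{X\setminus A}s\,d\mu<\infty$, where $s\in\E$ and
$s\ge u$. Choose a Borel function $g$ with $u\le g\le s$ and $\int g\,d\mu=\int^\ast u\,d\mu$.
Then $\mu$ is admissible for $v:=u_1\wedge g$. By (\ref{cut}) and Theorem \ref{borel}(a),
\begin{equation*}
\int^\ast u\,d\mu=\int v\,d\mu=\inf_{w\in\E,\,w\ge v}\int w\,d\mu
\ge\inf_{w\in\E,\,w\ge u}\int w\,d\mu\ge\int^\ast u\,d\mu .
\end{equation*}

(4)\,$\Rightarrow$\,(3). Take Dirac measures.

(5)\,$\Rightarrow$\,(3). If $u(x)<\infty$, let $f(x):=u(x)-\hat u(x)$ and $f:=\infty$ on
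$X\setminus\{x\}$. Then (5) yields $R_u(x)\le u(x)+\ve w_0(x)$ for every $\ve>0$.
\end{proof}

\section{Universally null sets and the proof of Theorem \ref{dichotomy}}\label{sec-null}

We shall use the following theorem of ZFC, which is due to Grzegorek \cite{G}; see also
\cite[Section 439]{F}.

\begin{theorem}[Grzegorek]\label{grz}
There are a set $H\subset[0,1]$ of strictly positive outer Lebesgue measure and a universally
null set $N\subset[0,1]$ which have the same cardinality.
\end{theorem}

By a Borel isomorphism, we may regard $N$ as a subset of $\{0,1\}^\nat$. The idea of using a
bijection from $H$ to $N$ to produce large universally null sets is known from the theory of
Hausdorff measures \cite{F,Z}. Here $H$ will parametrize paths of the process, and $N$ will
select one point for each of them. The splitting in parts (a) and (b) of the next proof is in
the spirit of the work on sets with uncountable sections in \cite{Moko,DFM}.

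Given a compact metric space $K$ and an open set $U\subset K$, let
\begin{equation*}
\Gamma(U):=\{y=(y_n)\in K^\nat\colon y_n\in U\text{ for some }n\}.
\end{equation*}

\begin{lemma}\label{random}
Let $K$ be a compact metric space, $x_0\in K$, and let $Q$ be a Borel probability measure on
$K^\nat$ such that, for $Q$-almost every $y$, the set $\{y_n\colon n\in\nat\}$ has no isolated
points. Then there are a universally null set $A\subset K\setminus\{x_0\}$ and $c>0$ such that
$Q(\Gamma(U))\ge c$ for every open set $U\supset A$.
\end{lemma}

\begin{proof}
(a) Let $U$ be open and $\delta>0$. We claim that there are open sets $U_0,U_1$, whose closures
are disjoint and contained in $U$, such that
\begin{equation}\label{split}
Q\bigl(\Gamma(U)\setminus(\Gamma(U_0)\cap\Gamma(U_1))\bigr)<\delta .
\end{equation}
Let $\lambda:=\sum_n2^{-n}Q[y_n\in\cdot\,]$. For $j\in\nat$, inner regularity provides a finite
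family $\mathcal L_j$ of pairwise disjoint compact subsets of $U$, each of diameter less than
$1/j$, such that $\lambda(U\setminus\bigcup\mathcal L_j)<2^{-j}$. By the Borel--Cantelli lemma,
for almost every $y$, each term $y_n$ lying in $U$ belongs to $\bigcup\mathcal L_j$ for all large
$j$. Almost every $y\in\Gamma(U)$ has infinitely many different terms in $U$. Hence the number
$n_j(y)$ of members of $\mathcal L_j$ containing a term of $y$ tends to infinity, almost
everywhere on $\Gamma(U)$. Fix $j$ with
\begin{equation*}
\int_{\Gamma(U)}2^{1-n_j}\,dQ<\delta.
\end{equation*}
Label the members of $\mathcal L_j$ by $0$ or $1$, independently and with equal probabilities,
and let $K_i$ be the union of those labelled $i$. A given sequence $y$ misses $K_0$ or $K_1$ with
probability at most $2^{1-n_j(y)}$. By Fubini's theorem, there is a labelling for which the set
of all $y\in\Gamma(U)$ missing $K_0$ or $K_1$ has $Q$-measure less than $\delta$. Sufficiently
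small open neighborhoods $U_i$ of the disjoint compacts $K_i$ satisfy our claim.

(b) Let $U_\emptyset:=K\setminus\{x_0\}$, so that $Q(\Gamma(U_\emptyset))=1$. Recursively, for
each finite word $s$ in the letters $0,1$, apply (a) to $U_s$ with $\delta:=4^{-|s|-1}$ to obtain
$U_{s0}$ and $U_{s1}$. Since $\sum_s4^{-|s|-1}=1/2$, the Borel set $G:=\bigcap_s\Gamma(U_s)$
satisfies $Q(G)\ge1/2$. The set
\begin{equation*}
L:=\bigcap_{k\ge1}\ \bigcup_{|s|=k}\ov U_s\subset K\setminus\{x_0\}
\end{equation*}
is compact. For $x\in L$, let $\pi(x)$ be the unique $z\in\{0,1\}^\nat$ such that
$x\in\ov U_{z_1\dots z_k}$ for all $k$. The map $\pi$ is continuous. Let $Z(y)$ denote the
closure of $\{y_n\colon n\in\nat\}$. If $y\in G$, then $Z(y)$ meets every $\ov U_s$. By
compactness,
\begin{equation}\label{fibres}
Z(y)\cap\pi^{-1}(z)\ne\emptyset\qquad\text{for all }y\in G,\ z\in\{0,1\}^\nat.
\end{equation}

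(c) Since $G$ is a standard Borel space, the conditional probability $Q(\,\cdot\mid G)$ is the
image of Lebesgue measure $\ell$ under a Borel map $\eta\colon[0,1]\to G$. Let $t\mapsto z_t$ be
a bijection from $H$ onto $N\subset\{0,1\}^\nat$ (Theorem \ref{grz}). Using (\ref{fibres}),
choose
\begin{equation*}
a_t\in Z(\eta(t))\cap\pi^{-1}(z_t),\quad t\in H,\qquad\text{and let}\quad A:=\{a_t\colon t\in H\}.
\end{equation*}
An open set $U\supset A$ meets $Z(\eta(t))$ for every $t\in H$. So $\eta(H)\subset\Gamma(U)$, and
\begin{equation*}
Q(\Gamma(U))\ge Q(G)\,\ell\bigl(\eta^{-1}(\Gamma(U))\bigr)\ge\ell^\ast(H)/2=:c>0 .
\end{equation*}

Finally, let $\mu$ be a finite measure on $K$ without atoms. Let $\nu$ be the image of $\mu|_L$
under $\pi$, and let $N_0$ be the countable set of atoms of $\nu$. Since $N$ is universally null,
$\nu^\ast(N\setminus N_0)=0$, and hence $\mu^\ast(A\setminus\pi^{-1}(N_0))=0$. The set
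$A\cap\pi^{-1}(N_0)$ is countable, because $\pi$ is injective on $A$. Thus $\mu^\ast(A)=0$.
\end{proof}

\begin{proposition}\label{null}
Let $B\subset\Pi$ be a Borel set which is not semipolar. Then there are a universally null set
$A\subset B$ and a point $x_0\notin A$ such that $R_{1_A}(x_0)>0$.
\end{proposition}

\begin{proof}
Choose $F\subset K\subset B$ as in Proposition \ref{semipolar}(d), and fix $x_0\in F$. For
$k\in\nat$, let $\sigma_k:=1/k+D_F\circ\theta_{1/k}$. Since $F$ is finely closed,
$X_{\sigma_k}\in F$ almost surely on $[\sigma_k<\infty]$. Every $x\in F$ belongs to $b(F)$ and is
polar. Therefore, $P^x$-almost surely,
\begin{equation}\label{return}
\sigma_k\to0,\qquad X_{\sigma_k}\to X_0,\und X_{\sigma_k}\ne X_0\ \text{ for all }k.
\end{equation}

Let $\mathcal T$ be the smallest family of stopping times which contains $0$ and, with $\tau$,
also contains $\tau+\sigma_k\circ\theta_\tau$ for every $k$. This family is countable; let
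$(\tau_n)$ be an enumeration. Put $\xi_n:=X_{\tau_n}$ if $\tau_n<\infty$, and $\xi_n:=x_0$
otherwise. By induction and the strong Markov property, $P^{x_0}$-almost surely all $\xi_n$ lie
in $F$. They also lie on the path, which starts at $x_0$.

Apply the strong Markov property at $\tau_n$ and use (\ref{return}). We find that, almost surely
on $[\tau_n<\infty]$, the point $\xi_n$ is a limit of terms $\xi_j\ne\xi_n$. On
$[\tau_n=\infty]$ this follows from the case of the stopping time $0$. So the distribution $Q$ of
$(\xi_n)$ under $P^{x_0}$ satisfies the assumption of Lemma \ref{random}. Let $A$ and $c$ be as
in that lemma.

If $w\in\E$ and $w\ge1_A$, then $U:=\{w>1/2\}$ is an open set containing $A$, and
\begin{equation*}
2w(x_0)\ge R_1^U(x_0)=P^{x_0}[D_U<\infty]\ge Q(\Gamma(U\cap K))\ge c .
\end{equation*}
Thus $R_{1_A}(x_0)\ge c/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
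Theorem \ref{main} shows that (a) implies (b), and (b) clearly implies (c). Assume that $\Pi$ is
not semipolar. By Lemma \ref{Pi-Borel}, we may apply Proposition \ref{null} with $B=\Pi$. We
obtain a universally null set $A\subset\Pi$ such that $R_{1_A}\ne1_A$. For $x\in V\in\U_c$, the
measure $\ve_x^\vc$ charges no polar set, so its restriction to $\Pi$ has no atoms. Hence
$\int^\ast1_A\,d\ve_x^\vc=0$. Thus $1_A\in\N$, and (c) fails.
\end{proof}

\section{Two limitations of the approximation}\label{sec-examples}

It is tempting to replace $\hat u+f$ in (\ref{insertion}) by an arbitrary lower semicontinuous
majorant $g$ of $u$. This is impossible even in classical potential theory.

\begin{example}{\rm
Consider Brownian motion on $\real^3$, with $w_0=1$. For $n\in\nat$, let $x_n:=(2^{-n},0,0)$ and
$r_n:=4^{-n}/32$, and define
\begin{equation*}
s:=1\wedge\sum_{n\ge1}\frac{r_n}{|\cdot-x_n|},\qquad u:=s\vee\tfrac12 1_{\{0\}},\qquad
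g:=s\vee\tfrac12 .
\end{equation*}
Then $u$ is a Borel function in $\N$, since it exceeds $s\in\E$ only at a polar point. The
function $g$ is a lower semicontinuous majorant of $u$. Choose $y_n$ with $|y_n-x_n|=2r_n$. For
$k\ne n$ we have $|y_n-x_k|\ge2^{-k}/4$, and therefore $g(y_n)\le1/2+1/8$.

Let $w\in\E$ with $w\ge u$, and let $0<a<1/2$. Then $w>a$ near $0$, and $w\ge1$ on the closed
ball with center $x_n$ and radius $r_n$. For large $n$, the minimum principle on the annulus
$r_n<|\cdot-x_n|<2^{-n}$ gives
\begin{equation*}
w(y_n)\ge a+(1-a)\,\frac{1/2-2^nr_n}{1-2^nr_n}.
\end{equation*}
Letting $n\to\infty$ and then $a\uparrow1/2$, we get $\liminf_nw(y_n)\ge3/4$. So, for
$\ve<1/8$, no excessive function lies between $u$ and $g+\ve$.
}\end{example}

If the paths are continuous up to the lifetime, then any continuous real $p\in\E$ with $p>0$, for
example $p=1$, may be used instead of $w_0$ in (\ref{insertion}). Indeed, property (T) of $w_0$
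was needed only in Lemma \ref{step}. There we may instead take a compact neighborhood $L$ of $K$
which is disjoint from $F$, and choose $m$ with $P_K\phi_m\le\delta p$ on $\partial L$. For
$x\notin L$, the measure $\ve_x^L$ is carried by $\partial L$, so
$P_K\phi_m=P_LP_K\phi_m\le\delta p$ on $F$. In the presence of jumps this improvement fails.

\begin{example}{\rm
Let $X$ be the topological sum of $\real^3$ and $\nat$. On $\real^3$, the process is Brownian
motion. At $n\in\nat$, it waits for an exponential time of mean $1$ and then jumps to a uniformly
distributed point of the ball $B_n:=\{|x|<1/n\}$. A function $w\ge0$ is excessive if and only if
it is hyperharmonic on $\real^3$ and each $w(n)$ is at least the mean of $w$ over $B_n$. From
this, (C) and (S) are immediate. Property (T) holds with $v_0(x):=1\wedge|x|^{-1}$ and
$w_0(x):=1$ for $x\in\real^3$, and $v_0(n):=1$, $w_0(n):=n$ for $n\in\nat$.

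Let $u$ be the indicator function of the origin of $\real^3$, and let $f:=1_{\real^3}$. Then
$u\in\N$, $\hat u=0$, $f$ is continuous and $u\le\hat u+f$. By lower semicontinuity at the
origin, every excessive majorant $w$ of $u$ satisfies $\liminf_nw(n)\ge1$. Hence the inequality
$w\le\hat u+f+\ve$ fails for every $\ve<1$.
}\end{example}

\end{document}
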